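\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newcommand{\ie}{{\em i.e.\ }}
\newcommand{\cf}{{\em cf.\ }}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Com}{\opname{Com}}
\newcommand{\cone}{\opname{Cone}}
\newcommand{\Tria}{\opname{Tria}}
\newcommand{\soc}{\opname{soc}}
\newcommand{\gr}{\opname{gr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ten}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\fa}{\mathfrak{a}}
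\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}
\title{Koszul duality modulo the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicol\'as proved that the modules over a curved dg algebra, defined over any commutative ring, are Quillen equivalent to the comodules over its bar construction. We extend this to twisting cochains from conilpotent curved coalgebras, under a condition which is also necessary when the algebra and the coalgebra are projective over the ground ring. We describe the weak equivalences by a single equation and deduce vanishing and invariance criteria for the bar derived category. For a curved deformation of a dg algebra over any artinian local ring, this category has a compactly generated quotient glued from copies of the undeformed derived category. This answers a question of Lehmann and Lowen.
\end{abstract}

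\maketitle

\section{Introduction}

\subsection{Motivation: curved algebras over a ring}
Deforming a differential graded (=dg) algebra leads to curved dg (=cdg) algebras over a ring of parameters. For a cdg algebra $A$ over an arbitrary commutative ring $k$, Pedro Nicol\'as \cite[Theorem 8.1]{Nic} constructed a Quillen equivalence between the cdg $A$-modules and the dg comodules over the bar construction $BA$. The common homotopy category is the \emph{bar derived category} $\cd_{bar}A$. His theorem concerns one very large coalgebra, and its weak equivalences are defined by infinitely many higher homotopies.

Bernhard Keller, Wendy Lowen and Nicol\'as \cite{KLN} showed that $\cd_{bar}A=0$ if $k$ is a field and the curvature is not zero. Jeffrey Armstrong and Patrick Clarke \cite{AC} developed a parallel theory for curved $A_\infty$-algebras over a ring, with sufficient conditions for vanishing and for non-vanishing. For dg algebras over a field, Kenji Lef\`evre-Hasegawa \cite[Section 2.2]{Lef} and Leonid Positselski \cite[Section 6]{Pos1} showed how to replace $BA$ by smaller coalgebras. Positselski \cite{Pos2} also established Koszul duality over pro-artinian local rings. It involves the \emph{semiderived category}, built from the modules which are free or cofree over the ground ring.

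The semiderived category of a deformation may vanish although the undeformed algebra has non-zero cohomology. Alessandro Lehmann and Lowen \cite{LL} remedied this over $k=F[t]/(t^{n+1})$. Their \emph{$n$-derived category} is compactly generated, is glued from $n+1$ copies of the undeformed derived category, and contains the semiderived category admissibly. At the end of their introduction they ask for a generalization to other artinian local rings, noting that many of their arguments need the maximal ideal to be principal.

\subsection{Contents}
Let $c$ be the curvature of $A$. Our method is to neglect the linear maps which factor through $x\mapsto x\ten c$. In section \ref{s:homotopies} we prove that a module vanishes in $\cd_{bar}A$ if and only if its identity has the form $dh+hd$ modulo these maps. We call such a module \emph{$c$-contractible}.

Section \ref{s:koszul} contains the main result, Theorem \ref{ss:main}. Let $\tau:C\to A$ be a twisting cochain from a conilpotent cdg coalgebra, and let $K_\tau$ be the cone of $A\ten_\tau C\ten_\tau A\to A$. We prove the following over any commutative ring $k$.
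\begin{enumerate}[a)]
\item If $K_\tau$ is $c$-contractible, then $\tau$ induces a Quillen equivalence between the $C$-comodules, all of which are cofibrant, and the $A$-modules with Nicol\'as' model structure. No flatness is assumed. The case $C=BA$ is Nicol\'as' theorem.
\item If $A$ and $C$ are projective over $k$, the converse holds. The condition then says that the ordinary complex $K_\tau/IK_\tau$ is contractible, where $I\subseteq k$ is the ideal generated by the coordinates of $c$.
\end{enumerate}
For projective algebras, we also find that $\cd_{bar}A$ vanishes exactly when $A/IA$ is acyclic (Corollary \ref{ss:vanishing}). A morphism between two such algebras with the same ideal $I$ induces an equivalence exactly when it is a homotopy equivalence modulo $I$ (Theorem \ref{ss:invariance}). Corollary \ref{ss:coderived} describes the comodule side as a coderived category. In contrast with \cite{Pos2}, the ring need not be local or complete, and the modules are arbitrary. We do not treat the topological rings of \cite{Pos2}, nor its coalgebras which are conilpotent only modulo the maximal ideal.

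In section \ref{s:local}, the ring $(k,\fm)$ is noetherian local and $A$ deforms the dg algebra $\ol{A}=A/\fm A$. Using the socle filtration, we define a compactly generated quotient $\cd_{soc}A$ of $\cd_{bar}A$. When $k$ is artinian of Loewy length $\ell$, we prove the following.
\begin{enumerate}[a)]
\setcounter{enumi}{2}
\item The category $\cd_{soc}A$ has a semiorthogonal decomposition into $\ell$ copies of the derived category $\cd\ol{A}$, and contains the semiderived category admissibly.
\item If $\ol{A}$ is not acyclic, then $\cd_{bar}A=\cd_{soc}A$ if and only if $\fm$ is principal. Otherwise $\cd_{bar}A$ has no set of generators.
\end{enumerate}
Statement c) answers the question of Lehmann and Lowen. Statement d) shows that their $n$-derived category, for $F$ a field, is the bar derived category.

\subsection{Acknowledgments}
Several ideas are borrowed. The model structures come from the general criterion of \cite[Section 3.3]{Nic}. The homotopy in Proposition \ref{ss:acyclic} refines the vanishing argument of Kontsevich and Positselski (\cf \cite[Remark 7.3]{Pos1} and \cite[Theorem 5.4]{AC}). The socle filtration appears in \cite{LL} in the principal case, and our generators are variants of those of \cite{LVdB, LL}. The second half of d) is modelled on \v S\v tov\'\i\v cek's theorem on homotopy categories of complexes \cite{Sto}.

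\section{Notation}

Throughout, $k$ is a commutative ring and $\ten=\ten_k$. Gradings are by the integers, the Koszul sign rule is in force, and brackets are graded commutators. We write $\End X$ for the graded algebra of $k$-linear endomorphisms of a graded $k$-module $X$. The words `projective', `free' and `injective over $k$' refer to underlying graded $k$-modules. Statements carry the number of their subsection.

\subsection{Twisting cochains}
A \emph{cdg algebra} is a unital graded algebra $A$ with a derivation $d$ of degree $1$ and an element $c\in A^2$ such that $dc=0$ and $d^2=[c,?]$. Morphisms preserve $1$, $d$ and $c$. \emph{Modules} are unital right cdg modules, so that $d^2m=-mc$. In a cdg bimodule we have $d^2=[c,?]$. We write $\cc A$ for the category of modules, $\Hom^\bullet_A$ for the morphism complexes and $\ch A$ for the homotopy category.

A \emph{cdg coalgebra} is a counital graded coalgebra $(C,\Delta,\eps)$ with a coderivation $d$ of degree $1$ and a map $\theta:C\to k$ of degree $2$ such that $\theta d=0$ and $d^2=(\id\ten\theta-\theta\ten\id)\Delta$. All our coalgebras are \emph{conilpotent}. This means that a group-like element $e\in C^0$ is given and that, with $p=\id-e\eps$, each element of $C$ is killed by $p^{\ten n}\Delta^{(n)}$ for large $n$. We do not require $de=0$. \emph{Comodules} are counital right cdg comodules $(N,\rho,d)$, so that $d^2=(\id\ten\theta)\rho$. They form a category $\Com C$ with homotopy category $\ch C$.

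With the graded split sequences as conflations, $\cc A$ and $\Com C$ are Frobenius categories with stable categories $\ch A$ and $\ch C$. They are cocomplete. They are also accessible, being built from graded $k$-modules by inserters and equifiers. Hence they are complete \cite[Chapter 2]{AR}.

A \emph{twisting cochain} is a map $\tau:C\to A$ of degree $1$ such that $\tau(e)=0$ and
\begin{equation}\label{eq:mc}
d\tau+\tau d+\mu(\tau\ten\tau)\Delta+c\,\eps+1_A\theta=0.
\end{equation}
Here and below, $\mu$ denotes a multiplication or an action. Evaluating at $e$ gives
\begin{equation}\label{eq:de}
\tau(de)=-c.
\end{equation}
The module $LN=N\ten_\tau A$ and the comodule $RM=M\ten_\tau C$ have the respective differentials
\begin{gather*}
d\ten\id+\id\ten d+(\id\ten\mu)(\id\ten\tau\ten\id)(\rho\ten\id),\\
d\ten\id+\id\ten d-(\mu\ten\id)(\id\ten\tau\ten\id)(\id\ten\Delta).
\end{gather*}
The dg functor $L$ is left adjoint to $R$. The unit is denoted by $\eta$, and the counit is $\delta_M(m\ten x\ten a)=\eps(x)ma$.

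\subsection{The bar model structure}\label{ss:nic}
Put $PM=\cone(\id_M)[-1]$. For the adjunction $(L,R)$, the Theorem and the Corollary of \cite[Section 3.3]{Nic} read as follows.

\begin{theorem}[Nicol\'as]
Suppose that all the maps $R(\delta_M)$ and $L(\eta_N)$ are homotopy equivalences. Then $(L,R)$ is a Quillen equivalence for model structures with the following properties.
\begin{enumerate}[1)]
\item In $\cc A$, a map $f$ is a weak equivalence if and only if $Rf$ is a homotopy equivalence. It is a fibration if and only if it has the right lifting property with respect to all the maps $0\to PLN$. All objects are fibrant, and the cofibrant ones are the direct summands of the $LN$.
\item In $\Com C$, a map $g$ is a weak equivalence if and only if $Lg$ is a homotopy equivalence. All objects are cofibrant, and the fibrant ones are the direct summands of the $RM$.
\end{enumerate}
\end{theorem}

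In \cite[Section 8]{Nic}, the hypothesis is checked for the canonical twisting cochain $\tau_A$ on the bar construction $BA=\bigoplus_{n\geq0}A[1]^{\ten n}$. We call the resulting structure on $\cc A$ the \emph{bar model structure}. A module $M$ is \emph{bar acyclic} if $M\ten_{\tau_A}BA$ is a contractible comodule. It is \emph{bar closed} if it is left orthogonal in $\ch A$ to the bar acyclic modules. The weak equivalences, or \emph{bar quasi-isomorphisms}, are the maps with bar acyclic cone. The module
\[
\bp M=M\ten_{\tau_A}BA\ten_{\tau_A}A
\]
is bar closed and $\bp M\to M$ is a bar quasi-isomorphism. Thus
\[
(\cd_{bar}A)(M,M')=(\ch A)(\bp M,M').
\]

\section{Homotopies modulo the curvature}\label{s:homotopies}

\subsection{Negligible maps}\label{ss:negligible}
Fix a cdg algebra $A$. A homogeneous map $f:X\to Y$ of graded $k$-modules is \emph{negligible} if $f(x)=g(x\ten c)$ for some homogeneous $k$-linear map $g:X\ten A\to Y$. Negligible maps form a two-sided ideal, stable under tensoring with identity maps. We write $\equiv$ for congruence modulo this ideal.

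Let $X$ be a graded $k$-module with an endomorphism $d$ of degree $1$ such that $d^2\equiv0$, for instance a cdg module or bimodule. We say that $X$ is \emph{$c$-contractible} if $[d,h]\equiv\id$ for some $h\in\End X$ of degree $-1$.

When $A^2$ is projective over $k$, put
\[
I=\{\phi(c)\mid\phi\in\Hom_k(A^2,k)\}.
\]
A \emph{defining ideal} of $A$ is a finitely generated ideal $\fa$ of $k$ such that $\fa^n\subseteq I\subseteq\fa$ for some $n\geq1$. Once one is chosen, we write $\ol{X}=X/\fa X$. For example, if $(k,\fm)$ is artinian local and $c\in\fm A$, then $\fm$ is a defining ideal.

\begin{lemma}
Let $(X,d)$ be as above.
\begin{enumerate}[1)]
\item If $[d,h]$ is invertible modulo negligible maps for some $h$ of degree $-1$, then $X$ is $c$-contractible.
\item Suppose that $A^2$ is projective. Then $I$ is a defining ideal, and $I\End X$ is the ideal of negligible endomorphisms. For any defining ideal $\fa$, the object $X$ is $c$-contractible if and only if $\id\in[d,\End X]+\fa\End X$.
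\item If moreover $X$ is projective over $k$ or killed by $\fa$, then it is $c$-contractible if and only if the complex $\ol{X}$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The quotient of $\End X$ by the negligible maps is a dg algebra with differential $[d,?]$. In it, $u=[d,h]$ is an invertible cycle. So $u^{-1}$ is a cycle and $[d,u^{-1}h]=\id$.

2) A dual basis of $A^2$ gives a finite sum $c=\sum\phi_j(c)a_j$, so the $\phi_j(c)$ generate $I$. The formulas
\[
g(x\ten c)=\sum\phi_j(c)\,g(x\ten a_j),\qquad \phi(c)f(x)=(f\ten\phi)(x\ten c)
\]
identify the negligible maps. This proves the necessity of the last condition. Conversely, if $[d,h]=\id-v$ with $v\in\fa\End X$, then $v^n\equiv0$ and 1) applies.

3) Necessity is clear from 2), and so is sufficiency when $\fa X=0$. If $X$ is projective, lift a contraction of $\ol{X}$ to $h\in\End X$. Then $\id-[d,h]$ takes values in $\fa X$. It lifts along the surjection $X^r\to\fa X$ defined by generators of $\fa$, and so it lies in $\fa\End X$.
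\end{proof}

\subsection{The bar acyclic modules}\label{ss:acyclic}
Of the infinitely many equations which express bar acyclicity, only the first one matters.

\begin{proposition}
For a module $M$, the following are equivalent:
\begin{enumerate}[a)]
\item $M$ is bar acyclic,
\item $M$ is $c$-contractible,
\item $M\ten_\tau C$ is contractible for every $C$ and every twisting cochain $\tau:C\to A$.
\end{enumerate}
In particular, every module of the form $N\ten_\tau A$ is bar closed.
\end{proposition}
\begin{proof}
Each endomorphism $F$ of the graded comodule $M\ten C$ has the form $\widehat{\phi}=(\phi\ten\id)(\id\ten\Delta)$ for a unique map $\phi:M\ten C\to M$, namely $\phi=(\id\ten\eps)F$. Call $\phi(?\ten e)\in\End M$ its \emph{leading term}. If the leading term vanishes, then $\phi=\phi(\id\ten p)$. In this case $F^n$ factors through $\id\ten(p^{\ten n}\ten\id)\Delta^{(n+1)}$, and so $F$ is locally nilpotent. Hence an endomorphism of degree $0$ with leading term $\id$ is invertible.

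Let $D$ be the differential of $M\ten_\tau C$, and let $\widehat{\phi}$ have degree $-1$ and leading term $h$. We have $\widehat{\phi}(m\ten e)=hm\ten e$ and
\[
D(m\ten e)=dm\ten e+(-1)^{|m|}m\ten de.
\]
Since $\eps d=0$, the leading term of $[D,\widehat{\phi}]$ is
\begin{equation}\label{eq:leading}
m\mapsto[d,h](m)+(-1)^{|m|}\phi(m\ten de).
\end{equation}

$\bullet$ \emph{a) implies b).} In $BA$, the element $de$ is the suspension of $-c$. So the second summand of \eqref{eq:leading} is negligible, and $[D,\widehat{\phi}]=\id$ gives $[d,h]\equiv\id$.

$\bullet$ \emph{b) implies c).} Write $m=[d,h](m)+g(m\ten c)$ with $g$ of degree $-2$, and put
\[
\phi(m\ten x)=\eps(x)h(m)-(-1)^{|m|}g(m\ten\tau x).
\]
Then $\widehat{\phi}$ has leading term $h$. By \eqref{eq:de} and \eqref{eq:leading}, the map $[D,\widehat{\phi}]$ has leading term $\id$. It is thus a null-homotopic automorphism of $M\ten_\tau C$.

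Clearly c) implies a). The last assertion follows from c) by adjunction.
\end{proof}

\subsection{Tensor products with bimodules}\label{ss:tensor}

\begin{lemma}
Let $K$ be a $c$-contractible cdg $A$-bimodule, $\tau:C\to A$ a twisting cochain and $N$ a comodule. Then $(N\ten_\tau A)\ten_AK$ is bar acyclic.
\end{lemma}
\begin{proof}
This module is $N\ten K$ with the differential
\[
D=d\ten\id+\id\ten d+(\id\ten\mu(\tau\ten\id))(\rho\ten\id).
\]
Choose $h\in\End K$ with $[d,h]\equiv\id$. Then $[D,\id\ten h]\equiv\id+v$, where
\[
v=(\id\ten\psi)(\rho\ten\id),\qquad\psi=\mu(\tau\ten h)+h\mu(\tau\ten\id):C\ten K\to K.
\]
As $\psi$ vanishes on $e\ten K$, the power $v^n$ factors through $((\id\ten p^{\ten n}\Delta^{(n)})\rho)\ten\id$. So $v$ is locally nilpotent and $\id+v$ is invertible. We conclude by Lemma \ref{ss:negligible} and Proposition \ref{ss:acyclic}.
\end{proof}

\subsection{The vanishing criterion}\label{ss:vanishing}

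\begin{corollary}
Suppose that $A^2$ is projective and let $\fa$ be a defining ideal. Then $\cd_{bar}A=0$ if and only if the dg algebra $\ol{A}$ is acyclic.
\end{corollary}
\begin{proof}
Since $c\in\fa A$, the quotient $\ol{A}$ is an $A$-module. If it is bar acyclic, it is a contractible complex by Proposition \ref{ss:acyclic} and Lemma \ref{ss:negligible}. Conversely, suppose that $1-da\in\fa A$ with $a\in A^{-1}$. On any module, $h(m)=(-1)^{|m|}ma$ satisfies $[d,h](m)=m\,da$. Thus $\id-[d,h]\in\fa\End M$, and $M$ is bar acyclic.
\end{proof}

\section{Koszul duality for an arbitrary twisting cochain}\label{s:koszul}

\subsection{The Quillen equivalence}\label{ss:main}
Let $\tau:C\to A$ be a twisting cochain. The formulas defining $LR$ and $\delta$, applied to the bimodule $A$, give a cdg bimodule
\[
K_\tau=\cone(A\ten_\tau C\ten_\tau A\to A).
\]
For every module $M$ we have $M\ten_AK_\tau=\cone(\delta_M)$.

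\begin{theorem}
Let $k$ be any commutative ring, $A$ a cdg algebra, $C$ a conilpotent cdg coalgebra and $\tau:C\to A$ a twisting cochain. Consider the conditions:
\begin{enumerate}[a)]
\item $K_\tau$ is $c$-contractible,
\item $\delta_M:LRM\to M$ is a bar quasi-isomorphism for every module $M$,
\item $\Com C$ has a model structure, with all objects cofibrant, such that $(L,R)$ is a Quillen equivalence with the bar model structure on $\cc A$.
\end{enumerate}
Then a) implies b), and b) is equivalent to c). In c), one can take as weak equivalences the maps $g$ such that $Lg$ is a homotopy equivalence, and as fibrant objects the direct summands of the $RM$.

If $A$ and $C$ are projective over $k$ and $\fa$ is a defining ideal of $A$, then each of the three conditions is equivalent to:
\begin{enumerate}[a)]
\setcounter{enumi}{3}
\item $\ol{A}\ten_\tau\ol{C}\ten_\tau\ol{A}\to\ol{A}$ is a homotopy equivalence of complexes over $k/\fa$.
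\end{enumerate}
\end{theorem}
\begin{proof}
$\bullet$ \emph{a) implies b).} The modules $M$ such that $M\ten_AK_\tau$ is bar acyclic form a triangulated subcategory of $\ch A$. It contains each $\bp M$, by Lemma \ref{ss:tensor} applied to $\tau_A$. It also contains each bar acyclic $M$, because then $RM$, and hence $LRM$, is contractible by Proposition \ref{ss:acyclic}. Since $\bp M\to M$ has bar acyclic cone, it contains every module.

$\bullet$ \emph{Under b), Theorem \ref{ss:nic} applies.} The comodule $R\cone(\delta_M)$ is contractible by Proposition \ref{ss:acyclic}, so $R(\delta_M)$ is a homotopy equivalence. By the same proposition, $\delta_{LN}$ is a bar quasi-isomorphism between bar closed modules. So it is a homotopy equivalence, and so is its section $L(\eta_N)$.

$\bullet$ \emph{b) implies c).} We must show that the model structure just obtained on $\cc A$ is the bar model structure. If $M$ is bar acyclic, then $RM$ is contractible. If $RM$ is contractible, so is $LRM$, and $M$ is bar acyclic by b). Hence the weak equivalences agree.

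Morphisms $PLN\to M$ in $\cc A$ correspond to maps $LN\to M$ of graded $A$-modules, \ie to maps $N\to M$ of graded $k$-modules. So $f:M\to M'$ is a fibration if and only if every graded $k$-linear map from a comodule to $M'$ lifts along $f$. This holds if $f$ has a graded $k$-linear section. Conversely, a lifting of $\id\ten\eps:RM'\to M'$ restricts on $M'\ten e$ to such a section. Thus the fibrations do not depend on $\tau$, and the two model structures coincide.

$\bullet$ \emph{c) implies b).} The comodule $RM$ is cofibrant and $M$ is fibrant. So $\delta_M$, being adjoint to $\id_{RM}$, is a weak equivalence.

$\bullet$ \emph{The projective case.} Assume b) and take $M=\ol{A}$. Then $\ol{K_\tau}=\ol{A}\ten_AK_\tau$ is bar acyclic and killed by $\fa$. It is a contractible complex by Proposition \ref{ss:acyclic} and Lemma \ref{ss:negligible}, which is d). Finally, $K_\tau$ is projective over $k$, so d) implies a) by Lemma \ref{ss:negligible}.
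\end{proof}

\begin{example}
Condition a) always holds for $\tau_A$. The differential of $K_{\tau_A}$ has three parts, coming from the multiplication, from $d$ and from the insertion of $c$. The usual extra degeneracy contracts the first part and anticommutes with the second. The third part is negligible. So the theorem contains \cite[Theorem 8.1]{Nic}.
\end{example}

\begin{example}
Let $w_1,\dots,w_r$ be arbitrary elements of $k$. Take $A=k[u_1,\dots,u_r]$ with $|u_i|=2$, $d=0$ and $c=\sum w_iu_i$. Let $C$ be the exterior coalgebra on $x_1,\dots,x_r$ of degree $1$, with $\theta=0$ and $d=-\sum w_ix_i\wedge{?}$. Let $\tau$ send $x_i$ to $u_i$ and kill the other exterior powers. Then $I=(w_1,\dots,w_r)$, and the map in d) is the Koszul resolution of the diagonal of $(k/I)[u_1,\dots,u_r]$, which splits over $k/I$. The $C$-comodules are the dg modules over the Koszul algebra of $w_1,\dots,w_r$. These are therefore Quillen equivalent to the graded factorizations forming $\cc A$, with no regularity or flatness hypothesis.
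\end{example}

\subsection{Change of algebra}\label{ss:invariance}

\begin{theorem}
Let $f:A\to A'$ be a morphism of cdg algebras which are projective over $k$ and have a common defining ideal $\fa$. Restriction induces a functor $\cd_{bar}A'\to\cd_{bar}A$. It is an equivalence if and only if $\ol{f}:\ol{A}\to\ol{A'}$ is a homotopy equivalence of complexes over $k/\fa$.
\end{theorem}
\begin{proof}
Over either algebra, $M$ is bar acyclic if and only if $\id\in[d,\End M]+\fa\End M$. So restriction descends to a functor which reflects isomorphisms, with left adjoint $M\mapsto\bp M\ten_AA'$. It is an equivalence if and only if the unit is invertible, \ie if and only if $\bp M\ten_A\cone(f)$ is bar acyclic for all $M$.

If $\ol{f}$ is a homotopy equivalence, the bimodule $\cone(f)$ is $c$-contractible by Lemma \ref{ss:negligible}, and Lemma \ref{ss:tensor} applies. For the converse, take $M=\ol{A}$. The module $\bp\ol{A}\ten_A\cone(f)$ is bar acyclic and killed by $\fa$, so it is a contractible complex. But it is the bar resolution of the left dg $\ol{A}$-module $\cone(\ol{f})$, which is homotopy equivalent to $\cone(\ol{f})$ over $k/\fa$.
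\end{proof}

\subsection{The coderived category}\label{ss:coderived}
Call a comodule \emph{cofree} if its underlying graded comodule has the form $X\ten C$. Call it \emph{coacyclic} if it is left orthogonal in $\ch C$ to the cofree comodules (\cf \cite{Bec} for definitions of this type). Let $\cd^{co}C$ be the quotient of $\ch C$ by the coacyclic comodules. Over a field, this is the coderived category of \cite[Section 4]{Pos1}.

The unital cobar construction $\Omega C$ (\cf \cite[Section 6.1]{Pos1} and \cite[Section 5]{Nic}) is the tensor algebra on $V=(C/ke)[-1]$. Let $\omega:C\to V\subseteq\Omega C$ be the canonical map. The curvature of $\Omega C$ is $-\omega(de)$, and its derivation is determined by equation \eqref{eq:mc} for $\omega$. Each twisting cochain $\tau:C\to A$ equals $f_\tau\omega$ for a unique morphism $f_\tau:\Omega C\to A$.

\begin{corollary}
Let $C$ be a conilpotent cdg coalgebra over any commutative ring.
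\begin{enumerate}[1)]
\item The cochain $\omega$ yields a Quillen equivalence in which the weak equivalences of $\Com C$ are the maps with coacyclic cone. Thus $\cd^{co}C\simeq\cd_{bar}\Omega C$.
\item Let $\tau:C\to A$ be a twisting cochain. Suppose that $C$ and $A$ are projective over $k$, and that $\Omega C$ and $A$ have a common defining ideal. Then $?\ten_\tau A:\cd^{co}C\to\cd_{bar}A$ is an equivalence if and only if $\ol{f_\tau}$ is a homotopy equivalence of complexes.
\end{enumerate}
\end{corollary}
\begin{proof}
1) Put $U=\Omega C$. Using $C=ke\oplus\ker\eps$, give the summands
\[
U\ten\ker\eps\ten U,\qquad U\ten e\ten U,\qquad U
\]
of $K_\omega$ the weights $2$, $1$ and $0$. The only part of the differential $D$ which raises the weight replaces $e$ by $de$. It is negligible, since $de$ is, up to sign, the image of the curvature under the projection $U\to V\cong\ker\eps$. So $D\equiv D_0+D_1$, where $D_0$ preserves the weight and $D_1$ is, up to signs, the differential of the standard $k$-split exact sequence
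\[
0\to U\ten V\ten U\to U\ten U\to U\to0.
\]
Let $h$ be a contraction for $D_1$ which raises the weight by one. Then $[D,h]\equiv\id+[D_0,h]$, and $[D_0,h]$ is nilpotent. By Lemma \ref{ss:negligible}, condition a) of Theorem \ref{ss:main} holds.

A coderivation $D$ of $X\ten C$ compatible with that of $C$ is determined by $(\id\ten\eps)D$. This map can be written uniquely as $d_X\ten\eps-\mu(\id\ten\omega)$, where $\mu$ is an action of $U$ on $X$. The equation $D^2=(\id\ten\theta)\rho$ then says that $(X,d_X)$ is a cdg module. So the cofree comodules are exactly the $M\ten_\omega C$. By adjunction, $N$ is coacyclic if and only if $N\ten_\omega U$ is contractible.

2) The functor is the equivalence of 1) followed by the left adjoint of restriction along $f_\tau$. Apply Theorem \ref{ss:invariance}.
\end{proof}

\section{The derived categories of a curved deformation}\label{s:local}

In this section, $(k,\fm)$ is a noetherian local ring and $A$ is a cdg algebra which is free over $k$, with $c\in\fm A$. We put $\ol{A}=A/\fm A$. Let $\ell$ be the least integer with $\fm^\ell=0$ if $k$ is artinian, and $\ell=\infty$ otherwise. We write $\Tria$ for the generated localizing subcategory.

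\subsection{The socle derived category}\label{ss:socle}
For a graded $k$-module $M$, put
\[
\soc^iM=\{x\in M\mid\fm^ix=0\},\qquad\gr_iM=\soc^iM/\soc^{i-1}M\quad(i\geq1),
\]
and $\soc=\soc^1$. Each $\gr_i$ is a dg functor from $A$-modules to dg $\ol{A}$-modules, and commutes with direct sums. A module is \emph{socle acyclic} if all the $\gr_iM$ are acyclic. The \emph{socle derived category} $\cd_{soc}A$ is the quotient of $\ch A$ by these modules. For $k=F[t]/(t^{n+1})$ with $F$ a field, this is the $n$-derived category of \cite[Section 3]{LL}.

Let $G=gA\oplus g'A$ be the graded free $A$-module with $|g|=0$ and $|g'|=1$. It is a cdg module for $dg=g'$ and $dg'=-gc$. Since $c\in\fm A$, it has the quotient modules
\[
G_i=G/(\fm^igA\oplus\fm^{i-1}g'A),\qquad i\geq1.
\]

\begin{lemma}
The map $\Hom^\bullet_A(G_i,M)\to\gr_iM$ which takes $f$ to the class of $f(g)$ is a quasi-isomorphism.
\end{lemma}
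\begin{proof}
To give $f$ is to give $f(g)\in\soc^iM$ and $f(g')\in\soc^{i-1}M$. We have
\[
(df)(g)=d(f(g))-(-1)^{|f|}f(g').
\]
So our map is a surjective chain map, and a cycle is determined by its value at $g$. Let $f$ be a cycle in the kernel. Define $f'$ by $f'(g)=0$ and $f'(g')=(-1)^{|f|}f(g)$. Then $f'$ lies in the kernel and $(df')(g)=f(g)$, whence $df'=f$. Thus the kernel is acyclic.
\end{proof}

\begin{theorem}
\leavevmode
\begin{enumerate}[1)]
\item The category $\cd_{soc}A$ is compactly generated by the $G_i$ with $i\leq\ell$. It is a quotient of $\cd_{bar}A$, and the quotient functor has a fully faithful left adjoint.
\item For each integer $n\leq\ell$ there is a semiorthogonal decomposition
\[
\Tria(G_1,\dots,G_n)=\langle\Tria(G_1),\dots,\Tria(G_n)\rangle,
\]
and each factor is equivalent to $\cd\ol{A}$. In particular, if $k$ is artinian, then $\cd_{soc}A$ is glued from $\ell$ copies of $\cd\ol{A}$.
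\end{enumerate}
\end{theorem}
\begin{proof}
1) By the lemma, the $G_i$ are compact in $\ch A$. As $\gr_i=0$ for $i>\ell$, the right orthogonal of $\mathcal{T}=\Tria(G_i\mid i\leq\ell)$ consists of the socle acyclic modules. By Brown representability \cite{Nee}, the inclusion of $\mathcal{T}$ in $\ch A$ has a right adjoint. Hence $\mathcal{T}\to\cd_{soc}A$ is an equivalence.

If $M$ is bar acyclic, then $\id-[d,h]\in I\End M\subseteq\fm\End M$ for some $h$. So $h$ induces a contraction of each $\gr_iM$, and $M$ is socle acyclic. Thus $\cd_{soc}A$ is a quotient of $\cd_{bar}A$ and the objects of $\mathcal{T}$ are bar closed. The inclusion of $\mathcal{T}$ among the bar closed modules is the required adjoint.

2) If $i>j$, then $\fm^{i-1}G_j=0$ and so $\gr_iG_j=0$. By the lemma and compactness, all morphisms from $\Tria(G_i)$ to $\Tria(G_j)$ vanish. Each object $X$ sits in a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\Tria(G_n)$ and $X''\in\Tria(G_n)^\perp$. The functor $X\mapsto X''$ preserves coproducts, kills $G_n$ and fixes $G_j$ for $j<n$. So it takes $\Tria(G_1,\dots,G_n)$ into $\Tria(G_1,\dots,G_{n-1})$. The decomposition follows by induction.

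Let $i\leq\ell$. By Nakayama's lemma $\fm^{i-1}\neq\fm^i$, so that $\soc^{i-1}(k/\fm^i)=\fm/\fm^i$. Since $A$ is free, $\gr_iG_i$ is the free dg $\ol{A}$-module on the class of $g$. Therefore $\gr_i$ gives a morphism of dg algebras
\[
\Hom^\bullet_A(G_i,G_i)\to\Hom^\bullet_{\ol{A}}(\ol{A},\ol{A})=\ol{A}.
\]
This is the quasi-isomorphism of the lemma. Keller's theorem \cite[Section 4]{Kel} identifies the localizing subcategory generated by a compact object with the derived category of its dg endomorphism algebra. Hence $\Tria(G_i)\simeq\cd\ol{A}$.
\end{proof}

\begin{corollary}
Let $C$ be free over $k$ and let $\tau:C\to A$ satisfy the conditions of Theorem \ref{ss:main}. Then $\cd_{soc}A$ is equivalent to the quotient of $\ch C$ by the comodules $N$ such that all the complexes $(\gr_iN)\ten_\tau\ol{A}$ are acyclic.
\end{corollary}
\begin{proof}
By that theorem, $L$ induces an equivalence $\ch C/\ker L\simeq\cd_{bar}A$. Since $C$ and $A$ are free, $\gr_iN$ is a comodule over $C/\fm C$ and $\gr_iLN=(\gr_iN)\ten_\tau\ol{A}$.
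\end{proof}

\subsection{Link with the bar derived category}\label{ss:comparison}
We use two classical facts. Over an artinian local principal ideal ring, every module is a direct sum of cyclic modules \cite{Koe}. Conversely, let $\kappa$ be a cardinal. If every module over a commutative ring is a summand of a direct sum of modules with at most $\kappa$ generators, then the ring is an artinian principal ideal ring \cite{Gri, War}.

\begin{theorem}
Suppose that $k$ is artinian and $\ol{A}$ is not acyclic. The following are equivalent:
\begin{enumerate}[a)]
\item $\fm$ is principal,
\item every socle acyclic module is bar acyclic, \ie $\cd_{bar}A=\cd_{soc}A$,
\item some set of objects of $\cd_{bar}A$ has zero right orthogonal.
\end{enumerate}
\end{theorem}
\begin{proof}
$\bullet$ \emph{a) implies b).} Let $\fm=(t)$ and let $M$ be socle acyclic. Multiplication by $t$ gives injective chain maps $\gr_{i+1}M\to\gr_iM$. Their cokernels $E_iM$ are acyclic complexes of vector spaces, hence contractible. As a graded $k$-module, $M=\bigoplus_{i=1}^{\ell}M^{(i)}$ with $M^{(i)}$ free over $k/\fm^i$, and $E_iM=M^{(i)}/tM^{(i)}$. Lift a contraction of $E_iM$ to an endomorphism of $M^{(i)}$, and let $h$ be the direct sum of these liftings. Then $v=\id-[d,h]$ induces zero on each $E_iM$. By descending induction it is nilpotent on each $\gr_iM$, and therefore on $M$. So $[d,h]$ is invertible, and $M$ is bar acyclic by Lemma \ref{ss:negligible} and Proposition \ref{ss:acyclic}.

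$\bullet$ \emph{b) implies c)} by Theorem \ref{ss:socle}.

$\bullet$ \emph{c) implies a).} Suppose that $\fm$ is not principal, and let $\kappa\geq|k|$ be an infinite cardinal. It suffices to find a module which is not bar acyclic and is right orthogonal in $\ch A$ to all modules of cardinality at most $\kappa$.

\emph{First step: a complex over $k/\fm^2$.} This ring is not a principal ideal ring. So it has a module $Z$ which is not a summand of a direct sum of modules of cardinality at most $\kappa$. Let $W$ be the direct sum of all submodules $Z'\subseteq Z$ with $|Z'|\leq\kappa$, let $\pi:W\to Z$ be the canonical map, and put
\[
X=(0\to\ker\pi\to W\to Z\to0).
\]
This complex is not contractible. However, each subset of cardinality at most $\kappa$ lies in a contractible subcomplex $X'=(\ker\pi\to\pi^{-1}Z'\to Z')$. In particular, the complex of vector spaces $\soc X$ is acyclic, hence contractible.

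\emph{Second step: the module.} For a complex $Y$ over $k$, put
\[
\Gamma Y=(Y\ten G)/(\soc Y\ten g'A).
\]
The denominator is stable under $d$ because $c\in\fm A$. Thus $\Gamma$ is a dg functor to $A$-modules, and it preserves injections because $A$ is free. Each subset of $\Gamma X$ of cardinality at most $\kappa$ therefore lies in a contractible submodule $\Gamma X'$. This gives the required orthogonality.

\emph{Third step: $\Gamma X$ is not bar acyclic.} Call a $k$-linear map \emph{small} if its image is killed by $\fm$. Small maps form a two-sided ideal. Since $1$ is not a boundary in $\ol{A}$, there is a linear form $\lambda:A\to k$ of degree $0$ with $\lambda(1)=1$ and $\lambda(dA)\subseteq\fm$. Define $j:X\to\Gamma X$ and $q:\Gamma X\to X$ by
\[
j(x)=x\ten g,\qquad q(x\ten ga)=\lambda(a)x,\qquad q(x\ten g'a)=0.
\]
Then $qj=\id$. The map $dj-jd$ sends $x$ to $\pm x\ten g'$, and $qd-dq$ takes values in $\fm X$. Both are small, since $\fm X\subseteq\soc X$.

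Suppose that $\Gamma X$ is bar acyclic. Then $\id-[d,h]\in\fm\End\Gamma X$ for some $h$, and this map is small because $\fm^2\Gamma X=0$. Hence
\[
\id-[d,qhj]=q(\id-[d,h])j+(qd-dq)hj+qh(dj-jd)
\]
is a small chain endomorphism of $X$. It factors through the contractible complex $\soc X$. So $\id_X$ is null-homotopic, a contradiction.
\end{proof}

\subsection{Link with the semiderived category}\label{ss:semi}
Let $k$ be artinian, and let $\ci\subseteq\ch A$ consist of the modules which are injective over $k$. Positselski's semiderived category $\cd^{si}A$ is the quotient of $\ci$ by the modules with acyclic socle \cite{Pos2}. For $k=F[t]/(t^{n+1})$, an admissible embedding as below was constructed in \cite{LL}.

\begin{theorem}
For any artinian local ring $k$, the inclusion of $\ci$ induces a fully faithful functor $\cd^{si}A\to\cd_{soc}A$ which has a left and a right adjoint.
\end{theorem}
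\begin{proof}
For $M\in\ci$, consider the dg functor
\[
\Phi_M(X)=\Hom^\bullet_A(\bp X,M),
\]
which computes morphisms to $M$ in $\cd_{bar}A$. Its underlying graded module is $\Hom^\bullet_k(X\ten BA,M)$. So $\Phi_M$ is exact on the abelian category $\cc A$ and takes colimits to limits.

$\bullet$ \emph{Full faithfulness.} Let $X$ be socle acyclic. Each $\gr_iX$ is a contractible complex over $k$, hence bar acyclic by Proposition \ref{ss:acyclic}. By exactness, $\Phi_M(X)$ is acyclic. Thus $M$ is right orthogonal in $\cd_{bar}A$ to the socle acyclic modules. Consequently, for every module $X$,
\begin{equation}\label{eq:semi}
(\cd_{soc}A)(X,M)=(\cd_{bar}A)(X,M)=(\ch A)(\bp X,M).
\end{equation}
Taking $X=M$, we see that $M$ is socle acyclic if and only if it is bar acyclic. By injectivity, $\gr_iM\cong\Hom_k(\fm^{i-1}/\fm^i,\soc M)$, so both conditions mean that $\soc M$ is acyclic. In particular, our functor is well defined. Since $k$ is noetherian and $A$ is free, $\bp$ preserves $\ci$. Hence, for $X\in\ci$, the last term of \eqref{eq:semi} is also $(\cd^{si}A)(X,M)$.

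$\bullet$ \emph{The left adjoint.} The cdg $A$-modules are the graded modules over the $k$-free algebra $A[\partial]=A\oplus A\partial$ obtained by adjoining the differential. So each embeds in some $\Hom^\bullet_k(A[\partial],E)$ with $E$ injective over $k$, and this module lies in $\ci$. Given $X$, choose an exact sequence
\[
0\to X\to J^0\to J^1\to\cdots
\]
in $\cc A$ with $J^n\in\ci$. Let $J\in\ci$ be the direct sum totalization of $J^\bullet$. The canonical truncations of the sequence exhibit $Y=\cone(X\to J)$ as the union of a chain $0=Y_0\subseteq Y_1\subseteq\cdots$ with contractible subquotients. For $M\in\ci$, the complex $\Phi_M(Y)$ is then the limit of a tower of surjections between acyclic complexes, and so it is acyclic. By \eqref{eq:semi}, the map $X\to J$ is universal among morphisms in $\cd_{soc}A$ from $X$ to objects of $\cd^{si}A$.

$\bullet$ \emph{The right adjoint.} The embedding preserves coproducts, since $\ci$ is closed under direct sums. So its left adjoint takes the $G_i$ to compact generators of $\cd^{si}A$. Brown representability \cite{Nee} now provides the right adjoint.
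\end{proof}

\end{document}
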